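\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\im}{\operatorname{Im}}

\title{Runge approximation for pseudo-holomorphic maps,\\ one disc at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gournay's theorem approximates a pseudo-holomorphic map given on part of a compact Riemann surface by globally defined ones, when the target is regular and has the double tangent property. This article gives a short proof, valid for non-integrable structures. A sphere is grafted on a single disc by a contraction whose estimates come from Morrey's inequality. The global problem is then a $C^1$-small perturbation of a fixed submersion between fixed Sobolev spaces. The double tangent property is taken to include a bound on differentials which the original proof uses and the original definition omits. A compact complex threefold shows that the statement is false if this bound is simply left out.
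\end{abstract}

\section{Introduction}

Runge's theorem approximates a holomorphic function by rational ones, at the price of poles. For maps to an almost complex manifold the role of the poles is played by pseudo-holomorphic spheres. The purpose of this article is to give a simple proof of the resulting approximation theorem, which is due to Gournay \cite[Theorem 1.1.1]{Gou}.

\subsection{Setting, hypothesis and statement}

\textbf{Basic notions.} Throughout, $(M,J)$ is a smooth almost complex manifold with a Hermitian metric, and $\Sigma$ is a compact connected Riemann surface. A map $u$ is $J$-holomorphic if $\db_Ju=\frac12(du+J\circ du\circ j)$ vanishes. A \emph{sphere} is a $J$-holomorphic map $v:\CP^1\to M$, possibly constant. It \emph{realizes} the vector $v'(0)=dv_0(1)\in T_{v(0)}M$. It is \emph{regular} if the linearization $D_v$ of $\db_J$ at $v$ is onto. The structure $J$ is \emph{regular} if every simple (not multiply covered) sphere is regular, as in \cite[\S3.1]{MS}.

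\medskip\noindent\textbf{Hypothesis.} The supply of spheres is expressed as follows.

\begin{definition}\label{dtp}
A compact $(M,J)$ has the \emph{double tangent property} if there is a dense set $E\subset TM\oplus TM$ such that, for each $\epsilon\in(0,\frac13)$, each $(a,b)\in E$ and all small $r>0$, there is a sphere $H^r_{a,b}$ with these properties.
\begin{enumerate}
\item[(i)] In a chart centred at the base point $m$ of $(a,b)$, in which $J(m)=i$,
\[
H^r_{a,b}(z)=az+br^2/z+O(r^{1+\epsilon})\qquad\text{for } r/(1+r^\epsilon)\le|z|\le r(1+r^\epsilon).
\]
\item[(ii)] On $\{|\zeta|\ge r\}\subset\CP^1$, with the round metric, the differential of $\zeta\mapsto H^r_{a,b}(r^2/\zeta)$ is bounded, uniformly in $r$ and for $(a,b)$ in bounded subsets of $E$.
\end{enumerate}
\end{definition}

\begin{theorem}[Gournay]\label{runge}
Let $(M,J)$ be compact, with the double tangent property and with $J$ regular. Let $U\subset\Sigma$ be open, and let $f:U\to M$ be a $J$-holomorphic map which extends continuously to $\Sigma$. For every compact $K\subset U$ and every $\delta>0$ there is a $J$-holomorphic $h:\Sigma\to M$ with $\sup_K\operatorname{dist}(h,f)<\delta$.
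\end{theorem}

Condition (i) is \cite[Definition 3.1.2]{Gou}; the last clause printed there, that a supremum of admissible radii be positive, is automatic. Condition (ii) is not in that definition. It is invoked in the proof of \cite[Lemma 3.1.4]{Gou}, where it is attributed to the compactness of $M$, and the argument there depends on it. In fact the theorem is \emph{false} under (i) alone (proposition \ref{counter}), which is why (ii) is counted here as part of the hypothesis. Neither the range of $r$ nor the constant in (i) needs to be uniform in $(a,b)$. One could also try to repair the definition by requiring that uniformity in place of (ii). That variant is proved neither in \cite{Gou} nor here.

The proof gives a more general statement. The regular spheres form a manifold $\cM$. Call $v\in\cM$ \emph{very free} if the map
\[
\ev:\cM\to TM,\qquad v\mapsto v'(0),
\]
is a submersion at $v$. For integrable $J$ this is the usual condition $H^1(v^*TM\otimes\mathcal O(-2))=0$.

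\begin{theorem}\label{general}
Let $(M,J)$ be connected, not necessarily compact or regular. Suppose that $M$ contains one very free sphere, and that every tangent space is spanned by vectors realized by spheres. Then the conclusion of theorem \ref{runge} holds.
\end{theorem}

\noindent\textbf{Related works.} The idea of trading $b\bar z$ for $br^2/z$ on many small discs is Donaldson's \cite[\S3]{Don}. Gournay carries it out by the method of Taubes \cite{Tau}. He grafts all the spheres, changes the metric on $\Sigma$, inverts the linearization in norms built from Green's kernel up to small eigenvalues, and removes these by further surgeries and Brouwer's theorem. This is the only earlier treatment of non-integrable structures that I know.

For complex targets there are recent proofs of closely related results. Du, Guo and Xie \cite{DGX} graft holomorphic families of spheres with prescribed first jets, and solve a semilinear equation on a fixed bundle with $H^1=0$. They also treat fibrations and jet interpolation. Hu and Wu \cite[Proposition 2.2]{HW} give a version for $\Sigma=\CP^1$. Beraldo \cite[\S1.5]{Ber} absorbs the cokernel by varying the jets of the grafted spheres, and reaches all jets from double covers by rescaling. First-jet families, a fixed bundle and these last two devices all appear below. Those arguments rely on integrability, whereas for general $J$ the principal part of the equation depends on the unknown. The step that deals with this here is lemma \ref{graft}. Splitting a gluing problem into equations on the pieces is classical, and is done at the linear level in \cite[\S3.2]{Gou}. Lemma \ref{spread} is an analytic form of the smoothing of combs of Koll\'ar, Miyaoka and Mori \cite{KMM}.

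\subsection{Examples and a counterexample}

\textbf{Examples.} A rationally connected projective manifold has a very free sphere through each point \cite{KMM}. The realized vectors then contain an open subset of each tangent space, so theorem \ref{general} applies, whether or not the structure is regular. This includes projective spaces and Grassmannians.

\medskip\noindent\textbf{Why (ii) is there.} The next example is not used in the proofs. It is an elliptic bundle in the manner of Calabi and Eckmann \cite{CE}. Related threefolds were studied by Kato \cite{Kat} and Tsuji \cite{Tsu}.

\begin{proposition}\label{counter}
There is a compact complex threefold $M$ in which all spheres are regular and (i) holds, but for which the conclusion of theorem \ref{runge} fails with $\Sigma=\CP^1$.
\end{proposition}

\begin{proof}
Let $\ell_1,\ell_2\subset\CP^3$ be disjoint lines. Their complement is a principal $\C^*$-bundle over $\CP^1\times\CP^1$, by $[p:q]\mapsto([p],[q])$ for $p,q\in\C^2\smallsetminus\{0\}$. Let $Y$ be the blow-up of $\CP^1\times\CP^1$ at a point, $C$ the exceptional curve, and $\ell_3$ the line containing the fibre over that point. Let $P_1$ be the pull-back of the bundle to $Y$, and $P_2$ the $\C^*$-bundle of $\mathcal O(C)$. Put
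\[
M=(P_1\times_YP_2)\big/\{(e^{it},e^t):t\in\C\}.
\]
This is a bundle over $Y$ with fibre the elliptic curve $\C^*/e^{2\pi\mathbb Z}$. Let $Z\subset M$ be the surface above $C$. Since $P_2$ is trivial off $C$, the set $M\smallsetminus Z$ is covered by $X=\CP^3\smallsetminus(\ell_1\cup\ell_2\cup\ell_3)$.

Let $v$ be a nonconstant sphere. It lifts continuously to $P_1\times_YP_2$, whose fibres over $M$ are contractible. So its projection to $Y$ has intersection number $0$ with $C$. This projection is nonconstant and $C^2=-1$, so it misses $C$. Thus $v$ misses $Z$ and lifts to $X$. In particular $v^*TM$ is pulled back from $T\CP^3$, and $v$ is regular. Constant spheres are always regular.

For a dense set of pairs $(a,b)$ of tangent vectors of $X$, the two projective lines tangent to $a$ and $b$ are distinct and lie in $X$. In an affine chart centred at their common point, the conic $az+br^2/z$ tends to their union as $r\to0$, so it lies in $X$ for small $r$. This gives (i).

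Finally, let $f$ be a small holomorphic disc crossing $Z$ transversally. It extends continuously to $\CP^1$. A sphere close to $f$ near the crossing would be nonconstant, and would meet $Z$ by Rouch\'e's theorem.
\end{proof}

\subsection{Outline of the argument}

\textbf{One disc.} Suppose that $u:\{|z|\le r\}\to\C$ satisfies $\partial u/\partial\bar z=b$, a constant. Then $u-b\bar z+br^2/z$ is a holomorphic map to $\CP^1$ with the boundary values of $u$. Lemma \ref{graft} is the same statement in $M$. If $b$ is realized by a very free sphere and $\db_Ju=b+N(u,b)$, for a certain operator $N$ of size $r^{2/3}$, then $u$ has the boundary values of a $J$-holomorphic disc.

\medskip\noindent\textbf{Many discs.} Let $g$ be a smooth map equal to $f$ near $K$, and fill most of $\Sigma\smallsetminus K$ with small disjoint discs. It is enough to solve $\db_Ju=b_j+N$ on the $j$-th disc and $\db_Ju=0$ elsewhere. If the $b_j$ sample $\db_Jg$, this equation converges to $\db_Ju=\db_Jg$, which has the solution $g$. Newton's method at $g$ concludes. The unknown $u$ stays close to $g$ in $W^{1,6}$ and the spheres are inserted only afterwards, so no estimate along a grafted map is needed.

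\medskip\noindent\textbf{The spheres.} Sard's theorem gives one very free sphere. The construction just described, with $\Sigma=\CP^1$, produces all the others.

\section{Analysis near a single sphere}

\subsection{Notation and standard facts}

Write $B_r=\{|z|<r\}$. Charts of $M$ are taken onto $\R^{2n}$, and tangent vectors are then pairs $(x,b)$. In a holomorphic coordinate $s+it$, a $(0,1)$-form is identified with its value on $\partial_s$. Thus
\[
\db_Ju=\tfrac12\big(u_s+J(u)u_t\big),\qquad\text{and we put}\qquad \db_xu=\tfrac12\big(u_s+J(x)u_t\big)
\]
for the operator of the constant structure $J(x)$. The norm on $W^{1,6}(B_r)$ is $\|w\|_{L^\infty}+\|dw\|_{L^6}$. Morrey's inequality reads, with $C$ independent of $r$,
\begin{equation}\label{morrey}
|w(z)-w(0)|\le C|z|^{2/3}\|dw\|_{L^6(B_r)}.
\end{equation}

Fix a complex linear connection on $TM$. For a Lipschitz map $g:\Sigma\to M$ and a small $\xi\in W^{1,6}(g^*TM)$, let $P_\xi$ be parallel transport from $g$ to $\exp_g\xi$ along the geodesics. The map $\xi\mapsto P_\xi^{-1}\db_J\exp_g\xi$ is smooth with values in $L^6(\Lambda^{0,1}\otimes g^*TM)$, and $D_g$ is its differential at $0$. The following textbook facts are taken from \cite{MS}.
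\begin{enumerate}
\item[(F1)] In local Lipschitz complex frames $D_g=\db+A$, with $A$ bounded and real linear. Operators of this form are Fredholm from $W^{1,6}$ to $L^6$. The regular spheres form a second countable, locally finite dimensional submanifold $\cM\subset W^{1,6}(\CP^1,M)$, open among all spheres, and $(v,z)\mapsto v(z)$ is smooth on $\cM\times\CP^1$ (Chapter 3 and Appendix C).
\item[(F2)] A $W^{1,6}$ solution of $\db_Ju=0$ is smooth. A sequence of solutions with values in a compact set and differentials bounded in $L^6$ has a subsequence converging in $C^\infty_{\rm loc}$ (\S B.4).
\item[(F3)] On a connected domain, a $W^{1,6}$ solution of $\db\sigma+A\sigma=0$ which vanishes on a nonempty open set is zero (\S2.3).
\item[(F4)] A nonconstant sphere is the composition of a rational map and a simple sphere (\S2.5).
\end{enumerate}

\subsection{The cokernel of $D_g$}

\begin{lemma}\label{coker}
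Let $g:\Sigma\to M$ be Lipschitz, and smooth on a nonempty open set $S$. Let $\Gamma_S$ be the space of smooth sections of $\Lambda^{0,1}\otimes g^*TM$ with compact support in $S$.
\begin{enumerate}
\item[a.] There is a finite dimensional $\Theta\subset\Gamma_S$ with $\im D_g+\Theta=L^6$.
\item[b.] Suppose that $\Sigma=\CP^1$, that $0\notin\overline S$, and that $g$ is smooth near $0$. Then $\xi(0)$ and $\xi_s(0)$ can be prescribed arbitrarily for a section $\xi\in W^{1,6}$ with $D_g\xi\in\Gamma_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), $\im D_g+\Gamma_S$ is closed. A functional vanishing on it is given by some $\sigma\in L^{6/5}$ which is zero on $S$ and solves the adjoint equation weakly. That equation has the local form of (F1), so $\sigma\in W^{1,6}$ by elliptic regularity, and $\sigma=0$ by (F3). As $\im D_g$ has finite codimension, (a) follows.

For (b), take a smooth $\xi_0$ supported near $0$, with the prescribed data and with $D_g\xi_0=O(|z|^2)$. The last condition only determines the Taylor coefficients of $\bar z$, $z\bar z$ and $\bar z^2$ in terms of the others. Let $q$ be a holomorphic section of $\mathcal O(2)$ with a double zero at $0$. The operator $q^{-1}D_gq$ on $g^*TM\otimes\mathcal O(-2)$ is locally $\db+q^{-1}Aq$, and $q^{-1}Aq$ is bounded. So the proof of (a) applies to it. Since $q^{-1}D_g\xi_0$ is bounded, there is $\xi_1\in W^{1,6}$ with $D_g(\xi_0-q\xi_1)\in\Gamma_S$. The section $\xi=\xi_0-q\xi_1$ is smooth near $0$ and differs from $\xi_0$ by $O(|z|^2)$.
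\end{proof}

\subsection{Deforming a very free sphere}

Let $\cG\subset TM$ be the set of vectors realized by very free spheres. It is open, because submersions are open maps. It is invariant under $\C^*$, by the substitution $z\mapsto\lambda z$.

Until the end of this section, fix a chart of $M$, a vector $(x_0,b_0)\in\cG$ in it, a very free sphere $v_0$ realizing this vector, and $\rho>0$ such that $v_0(\overline B_\rho)$ lies in the chart.

\begin{lemma}\label{family}
There is a smooth map $(x,b,\eta)\mapsto V(x,b,\eta)\in W^{1,6}(\CP^1,M)$, defined near $(x_0,b_0,0)$ in $\R^{2n}\times\R^{2n}\times L^6(B_\rho,\R^{2n})$, such that $v=V(x,b,\eta)$ satisfies
\[
v(0)=x,\qquad \db_Jv=\eta\ \text{ on }B_\rho,\qquad\db_Jv=0\ \text{ elsewhere},
\]
and such that $v_{x,b}=V(x,b,0)$ is a regular sphere realizing $(x,b)$, with $v_{x_0,b_0}=v_0$.
\end{lemma}

\begin{proof}
Let $v_{x,b}$ be a local section of $\ev$ through $v_0$. The linearization in $v$ of the displayed equations is $\xi\mapsto(\xi(0),D_{v_0}\xi)$. It is onto because $v_0$ is very free. In a chart of $W^{1,6}(\CP^1,M)$, the implicit function theorem gives a unique nearby solution $v$ such that $v-v_{x,b}$ lies in a fixed complement of the kernel.
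\end{proof}

\subsection{Grafting on one disc}

\begin{lemma}\label{graft}
There is an open ball $\mathcal N$ about $(x_0,b_0)$ with the following property. For each $R>0$ there are $C,r_0>0$ such that, for $r<r_0$, there are smooth maps
\[
N(u,b)\in L^6(B_r,\R^{2n}),\qquad G(u,b)\in W^{1,6}(B_r,M),
\]
defined for $u\in W^{1,6}(B_r,\R^{2n})$ and $b\in\R^{2n}$ with $\|du\|_{L^6}<R$ and $(u(0),b)\in\mathcal N$, for which
\begin{enumerate}
\item[a.] $G(u,b)=u$ on $\partial B_r$;
\item[b.] if $\db_Ju=b+N(u,b)$, then $G(u,b)$ is $J$-holomorphic;
\item[c.] $N$ and its differential have norm at most $Cr^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\mathcal N$ and a closed ball $\mathcal E$ about $0$ in $L^6(B_\rho,\R^{2n})$ so small that $V$ is defined near $\overline{\mathcal N}\times\mathcal E$, and that $V|_{B_\rho}$ is bounded there in $W^{1,6}(B_\rho,\R^{2n})$ together with its first two differentials. Fix a smooth real function $\chi$ with compact support in $B_\rho$, equal to $1$ on $B_{\rho/2}$. Let $r<\rho/2$.

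\emph{The graft.} Given $(u,b)$ and $\eta\in\mathcal E$, put $x=u(0)$, $v=V(x,b,\eta)$ and
\begin{align*}
w(z)&=u(z)-v(\bar z)&&\text{for }|z|\le r,\\
\hat w(\zeta)&=w(r^2/\zeta),\qquad y=v+\chi\hat w&&\text{for }|\zeta|\ge r,
\end{align*}
where $y=v$ outside $B_\rho$. Note that $w(0)=0$. On $|\zeta|=r$ one has $r^2/\zeta=\bar\zeta$, hence $y(\zeta)=u(\bar\zeta)$. So, whatever $\eta$ is, the map $G(z)=y(r^2/z)$ satisfies (a). On the annulus $A=\{r<|\zeta|<\rho\}$, differentiation gives
\begin{equation}\label{split}
\db_Jy=\eta+T+\chi\,\db_x\hat w,
\end{equation}
where
\[
2T=\big(J(y)-J(v)\big)v_t+\big(\chi_s+\chi_tJ(y)\big)\hat w+\chi\big(J(y)-J(x)\big)\hat w_t.
\]
Extend $T$ by zero to $B_r$.

\emph{The term $T$ is small.} Say that a smooth function of $(u,b,\eta)$, with values in a normed space, is $O_1(\lambda)$ if it and its differential are bounded by $C\lambda$, with $C$ independent of $r$. These bounds multiply under products. A fixed smooth function of quantities which are $O_1(1)$ in $L^\infty$ is again $O_1(1)$ in $L^\infty$.

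By construction, $v$ is $O_1(1)$ in $W^{1,6}(B_\rho)$ and $w$ is $O_1(1)$ in $W^{1,6}(B_r)$. The change of variable $z=r^2/\zeta$, for which $|dz/d\zeta|=|z|/|\zeta|$, gives
\[
\int_{|\zeta|>r}|\zeta|^4|d\hat w|^6=\int_{B_r}|z|^4|dw|^6\le r^4\|dw\|_{L^6}^6 .
\]
Apply also \eqref{morrey} to $w$ and to $v$. These are bounds for linear operators acting on $w$ and $v$, so they pass to the differentials. Since $r\le|\zeta|$ on $A$, they give there
\begin{gather*}
\hat w=O_1(r^{2/3})\ \text{ and }\ |\zeta|^{-2/3}(y-x)=O_1(1)\quad\text{in }L^\infty,\\
|\zeta|^{2/3}d\hat w=O_1(r^{2/3})\quad\text{in }L^6 .
\end{gather*}
Write $J(p)-J(p')=L(p,p')(p-p')$ with $L$ smooth. The first two terms of $T$ then contain the factor $\hat w$. The third contains the product of $|\zeta|^{-2/3}(y-x)$ and $|\zeta|^{2/3}\hat w_t$. Hence
\[
T=O_1(r^{2/3})\quad\text{in }L^6(B_\rho).
\]

\emph{Choice of $\eta$.} For small $r$, the map $\eta\mapsto-T$ is therefore a $\frac12$-contraction of $\mathcal E$. From now on $\eta=\eta(u,b)$ is its fixed point. It is smooth, and it is $O_1(r^{2/3})$ because $d\eta=-(1+\partial_\eta T)^{-1}\partial_{(u,b)}T$. This defines $G(u,b)$. If $\db_xw=0$, then $\db_x\hat w=0$, and \eqref{split} shows that $y$ and $G$ are $J$-holomorphic. Now $\db_xw=\db_Ju-b-N$, with
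\[
N=\tfrac12\big(J(u)-J(x)\big)u_t+\db_x\big[(v-v_{x,b})(\bar z)\big]+\Big(\db_x\big[v_{x,b}(\bar z)\big]-b\Big).
\]
This defines $N$ and proves (b).

The first term of $N$ is $O_1(r^{2/3})$ by \eqref{morrey}. So is the second, because $\eta=O_1(r^{2/3})$ and $V$ has two bounded differentials. The third is a smooth function of $(x,b,z)$ which does not depend on $r$. It vanishes at $z=0$, since $dv_{x,b}(0)$ sends $\partial_s$ to $b$ and $\partial_t$ to $J(x)b$. So it is $O_1(r)$, and (c) follows.
\end{proof}

\section{Carrying out Newton's method}

The next proposition is used twice: part (b) produces very free spheres, and part (a) then gives the approximation.

\subsection{Grafting on many discs}

\begin{proposition}\label{many}
Let $g:\Sigma\to M$ be Lipschitz, and smooth on a nonempty open set $S$. Suppose that $\db_Jg=0$ almost everywhere outside $S$, and that $\db_Jg$ sends the unit tangent vectors of $S$ into a compact subset of $\cG$.
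\begin{enumerate}
\item[a.] There are $J$-holomorphic maps $h_k:\Sigma\to M$ converging to $g$ uniformly on $\Sigma\smallsetminus S$.
\item[b.] If $\Sigma=\CP^1$ and $0\notin\overline S$, then $g'(0)\in\cG$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The limiting equation.} Take $\Theta\subset\Gamma_S$ from lemma \ref{coker}.a. In case (b), use lemma \ref{coker}.b to enlarge $\Theta$, keeping it finite dimensional, so that $(\xi(0),\xi_s(0))$ takes all values on $D_g^{-1}\Theta$. For small $(\xi,\theta)\in W^{1,6}(g^*TM)\times\Theta$ put
\[
u=\exp_g\xi,\qquad\beta=P_\xi(\db_Jg+\theta),\qquad F(\xi,\theta)=P_\xi^{-1}(\db_Ju-\beta).
\]
Then $F(0)=0$. The differential $dF(0)(\xi,\theta)=D_g\xi-\theta$ is onto, and its kernel $\mathcal K$ is finite dimensional.

\emph{The discs.} Cover $\Sigma$ by finitely many coordinate discs, each relatively compact in its coordinate patch. On the part of $S$ in one of them, the values of $\db_Jg$ lie in a compact subset of $\cG$. So $S$ is a finite union of open sets $S_l$, each in one coordinate disc, such that $\db_Jg$ maps $S_l$ into a compact subset of a ball $\mathcal N_l$ given by lemma \ref{graft}. Fix a ball $\mathcal B$ about $0$ and a number $R$ such that, for all $(\xi,\theta)\in\mathcal B$ and all $l$, in the relevant charts,
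\[
(u(z),\beta(z))\in\mathcal N_l\quad\text{for }z\in S_l,\qquad\|du\|_{L^6(S_l)}<R.
\]
For each $k$, apply Vitali's covering theorem in $S_1$, then in the part of $S_2$ not yet covered, and so on. This gives finitely many disjoint closed discs $\Delta_j$ which cover $S$ up to area $1/k$. Each lies in some $S_l$ and is round in its coordinate, with centre $z_j$ and radius $r_j\le1/k$. They can be taken so small that $\db_Jg$ oscillates by at most $1/k$ on each. Below, $C$ does not depend on $j$ or $k$.

\emph{The perturbed equation.} For large $k$, lemma \ref{graft} applies on every $\Delta_j$ to $u_j=u|_{\Delta_j}$ and $b_j=\beta(z_j)$, for all $(\xi,\theta)\in\mathcal B$. Define
\[
\beta_k=\begin{cases}b_j+N(u_j,b_j)&\text{on }\Delta_j,\\0&\text{elsewhere,}\end{cases}
\qquad
h=\begin{cases}G(u_j,b_j)&\text{on }\Delta_j,\\u&\text{elsewhere,}\end{cases}
\]
and $F_k(\xi,\theta)=P_\xi^{-1}(\db_Ju-\beta_k)$. By lemma \ref{graft}.a, the map $h$ belongs to $W^{1,6}(\Sigma,M)$, and it depends smoothly on $(\xi,\theta)$. By lemma \ref{graft}.b,
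\begin{equation}\label{transfer}
\db_Jh=P_\xi F_k(\xi,\theta)\qquad\text{whenever $F_k(\xi,\theta)$ vanishes on $S$.}
\end{equation}

\emph{Convergence.} We claim that $F_k-F=P_\xi^{-1}(\beta-\beta_k)$ and its differential tend to $0$ uniformly on $\mathcal B$. The factor $P_\xi^{-1}$ and its differential are bounded in $L^\infty$. The form $\beta-\beta_k$ has three parts, and each bound below holds for the $L^6$ norm of the part and for the norm of its differential.
\begin{itemize}
\item The terms $N(u_j,b_j)$ have disjoint supports and $\sum r_j^2\le C$. By lemma \ref{graft}.c they contribute at most $C(\sum r_j^4)^{1/6}\le Ck^{-1/3}$.
\item On the rest of $S$, which has area at most $1/k$, the form $\beta$ and its differential are bounded pointwise. This contributes at most $Ck^{-1/6}$.
\item On $\Delta_j$ there remains $\beta(z)-\beta(z_j)$. In the charts, $\beta(z)$ is a fixed smooth function of $g(z)$, $\xi(z)$ and $\db_Jg(z)+\theta(z)$. These oscillate on $\Delta_j$ by at most $Ck^{-2/3}$, by \eqref{morrey} and the choice of the discs. So does a variation of $(\xi,\theta)$ of norm one. This contributes at most $Ck^{-2/3}$.
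\end{itemize}

\emph{Solution.} Let $Q$ be a bounded right inverse of $dF(0)$. By the claim, for $\tau$ in a small closed ball of $\mathcal K$ and $k$ large, Newton's map
\[
\gamma\mapsto\gamma-F_k(\tau+Q\gamma)
\]
is a $\frac12$-contraction of a small closed ball of $L^6$, both balls being independent of $k$. Its fixed point $\gamma_k(\tau)$ gives a zero $\psi_k(\tau)=\tau+Q\gamma_k(\tau)$ of $F_k$, at which $dF_k\,Q$ is invertible. The same construction for $F$ gives $\gamma(\tau)$ and $\psi(\tau)$, with $\psi(0)=0$ and $d\psi(0)$ the inclusion of $\mathcal K$. Since
\[
\|\gamma_k-\gamma\|\le2\sup\|F_k-F\|\qquad\text{and}\qquad d\gamma_k=-(dF_k\,Q)^{-1}dF_k|_{\mathcal K},
\]
the maps $\psi_k$ converge to $\psi$ in $C^1$. Let $h_{k,\tau}$ be the map $h$ attached to $\psi_k(\tau)$. It is $J$-holomorphic by \eqref{transfer}, and smooth by (F2). As $\psi_k(0)\to0$ and $h=u$ outside $S$, the maps $h_k=h_{k,0}$ prove (a).

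\emph{Proof of (b).} Let $W$ be a disc about $0$ disjoint from $S$, and let $u_\tau$ be the map $u$ attached to $\psi(\tau)$. On $W$, the maps $h_{k,\tau}$ and $u_\tau$ are $J$-holomorphic, and their $\tau$-derivatives solve the linearized equations. By (F2) and interior elliptic estimates, the convergence of these maps and of their $\tau$-derivatives in $W^{1,6}(W)$ improves to $C^\infty_{\rm loc}(W)$, uniformly in $\tau$. Thus $e_k(\tau)=h_{k,\tau}'(0)\in TM$ converges in $C^1$ to $e(\tau)=u_\tau'(0)$.

The differential $de(0)(\xi,\theta)=(\xi(0),\xi_s(0))$ is onto by the choice of $\Theta$. So for large $k$ there is a $\tau$ at which $e_k$ is a submersion and $e_k(\tau)=e(0)=g'(0)$. It remains to show that the sphere $h=h_{k,\tau}$ is regular. Indeed $e_k$ then factors through $\ev$ near $\tau$, so $h$ is very free.

Let $\alpha\in L^6$ be supported in $W$. Since $dF_k$ is onto at $\psi_k(\tau)=(\xi,\theta)$, there is a smooth path through this point along which $F_k=\lambda\alpha$, for real $\lambda$ near $0$. Differentiating \eqref{transfer} along it shows that $P_\xi\alpha\in\im D_h$. So $\im D_h$ contains all forms supported in $W$. By lemma \ref{coker}.a, applied to $h$ and $W$, the operator $D_h$ is onto.
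\end{proof}

\subsection{From one very free sphere to all tangent vectors}

Let $\Omega\subset M$ be the projection of $\cG$. It is open.

\begin{lemma}\label{spread}
If a sphere $v$ meets $\Omega$, then $T_{v(0)}M\subset\cG$.
\end{lemma}

\begin{proof}
Replace $v(z)$ by $v(z^2)$, so that $v'(0)=0$. Choose $z_0\in\C^*$ with $x=v(z_0)\in\Omega$, a chart around $x$, and $(x,b)\in\cG$. For small $\rho>0$ put
\[
g(z)=v(z)+2\big(|z-z_0|-\rho\big)b\qquad\text{on }S=\{0<|z-z_0|<\rho\}\text{ and at }z_0,
\]
and $g=v$ elsewhere. This map is Lipschitz. With $\varphi=\arg(z-z_0)$, one has on $S$
\[
g=x+O(\rho),\qquad\db_Jg=\big(\cos\varphi+J(x)\sin\varphi\big)b+O(\rho).
\]
As $\cG$ is open and invariant under $\C^*$, proposition \ref{many}.b applies when $\rho$ is small. So $\cG$ contains the zero vector of $T_{v(0)}M$. It then contains a neighbourhood of this vector, and by scaling the whole of $T_{v(0)}M$.
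\end{proof}

\begin{proof}[Proof of theorem \ref{general}]
The open set $\Omega$ is nonempty. Suppose that $\Omega\ne M$. In a chart around a boundary point of $\Omega$, there is an open Euclidean ball contained in $\Omega$ whose boundary contains a point $m\notin\Omega$. By hypothesis, some sphere realizes a vector at $m$ transverse to the boundary of the ball. This sphere enters the ball, so $m\in\Omega$ by lemma \ref{spread}, a contradiction. Thus $\Omega=M$, and lemma \ref{spread} for constant spheres gives $\cG=TM$.

If $K=\Sigma$, take $h=f$. Otherwise, smooth the continuous extension of $f$ to get a smooth $g:\Sigma\to M$ equal to $f$ near $K$, and apply proposition \ref{many}.a with $S=\Sigma\smallsetminus K$.
\end{proof}

\subsection{The double tangent property}

\begin{lemma}\label{all}
If $(M,J)$ has the double tangent property, every vector of $TM$ is realized by a sphere.
\end{lemma}

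\begin{proof}
Fix $\epsilon$ and $(a,b)\in E$, and put $v_r(\zeta)=H^r_{a,b}(r^2/\zeta)$. In the chart of (i), $v_r=b\zeta+ar^2/\zeta+O(r^{1+\epsilon})$ on $|\zeta|=r$. By (ii) there are $C$ and $\rho_0$, independent of $r$, such that $v_r$ stays in the chart for $r\le|\zeta|\le\rho_0$, with $|dv_r|\le C$ and $|v_r|\le C|\zeta|$. There
\[
\partial v_r/\partial\bar\zeta=\tfrac12\big(i-J(v_r)\big)\partial_tv_r=O(|\zeta|).
\]
Stokes' formula on the annulus $r\le|\zeta|\le\rho$, for $\rho\le\rho_0$, gives
\[
\frac1{2\pi i}\int_{|\zeta|=\rho}v_r\,\frac{d\zeta}{\zeta^2}=b+O(r^\epsilon)+O(\rho).
\]
By (ii) and (F2), a sequence of the $v_r$ with $r\to0$ converges on $\CP^1\smallsetminus\{0\}$. The limit $v$ is Lipschitz and extends by $v(0)=m$, so it is a sphere by (F2). Letting $r\to0$ and then $\rho\to0$ in the formula gives $v'(0)=b$.

The spheres so obtained obey the bound (ii). Given any $b\in TM$, take a sequence in $E$ tending to $(0,b)$. By (F2), a subsequence of the corresponding spheres converges to a sphere realizing $b$.
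\end{proof}

\begin{proof}[Proof of theorem \ref{runge}]
We may assume that $M$ is connected and of positive dimension. By lemma \ref{all}, each nonzero vector is realized by a sphere. By (F4) this sphere is $v\circ\phi$ with $v$ simple, and $d\phi(0)\neq0$. Replacing $\phi$ by a M\"obius map with the same first jet at $0$ shows that the vector is realized by a simple sphere, which is regular. So the image of $\ev:\cM\to TM$ contains all nonzero vectors. By Sard's theorem one of them is a regular value, and any sphere of $\cM$ realizing it is very free. Theorem \ref{general} now applies.
\end{proof}

\end{document}
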